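# The normal Hausdorff spectra of finitely generated pro-p groups: a complete description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be any prime. We prove that a subset of $[0,1]$ is the normal Hausdorff spectrum of a finitely generated pro-$p$ group, with respect to a standard filtration series, if and only if it is an analytic (Suslin) set containing $0$ and $1$. Each such set is realised by one soluble $2$-generator group for all five standard series simultaneously. In particular, countably infinite normal spectra exist, which answers a question of Klopsch and Thillaisundaram.

## 1. Introduction

Subgroups are closed and generation is topological. We write $\mathbb N=\{1,2,\dots\}$, $\log=\log_p$, $\dim=\dim_{\mathbb F_p}$ and $[g,h]=g^{-1}h^{-1}gh$.

A *filtration series* $\mathcal S=(G_n)$ of an infinite profinite group $G$ is a descending sequence of open normal subgroups with trivial intersection. By Barnea and Shalev [1], the associated Hausdorff dimension of $K\le G$ is
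$$\operatorname{hdim}^{\mathcal S}_G(K)=\liminf_{n\to\infty}\frac{\log|KG_n:G_n|}{\log|G:G_n|}.$$
The *normal Hausdorff spectrum* is $\operatorname{hspec}^{\mathcal S}_{\trianglelefteq}(G)=\{\operatorname{hdim}^{\mathcal S}_G(K): K\trianglelefteq G\}$.

A finitely generated pro-$p$ group has five *standard series*:

- the $p$-power series $\mathcal P$, with terms $G^{p^n}$;
- the iterated $p$-power series $\mathcal I$, with $I_0=G$ and $I_{n+1}=I_n^{\,p}$;
- the Frattini series $\mathcal F$, with $\Phi_0=G$ and $\Phi_{n+1}=\Phi_n^{\,p}[\Phi_n,\Phi_n]$;
- the lower $p$-series $\mathcal L$, with $P_1=G$ and $P_{n+1}=P_n^{\,p}[P_n,G]$;
- the dimension subgroup series $\mathcal D$, with $D_1=G$ and $D_n=D_{\lceil n/p\rceil}^{\,p}\prod_{0<i<n}[D_i,D_{n-i}]$.

### Previous results

Answering a question of Shalev [13, Problem 16], Klopsch and Thillaisundaram [10] constructed a $2$-generator pro-$p$ group with infinite normal spectra. For $\mathcal P$ its normal spectrum is $[0,\frac13]\cup\{1\}$. They asked [10, Problem 1.2] whether the normal spectrum of a finitely generated pro-$p$ group, for a standard series, can

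(a) be countably infinite, (b) equal $[0,1]$, (c) have $1$ as a non-isolated point.

De las Heras and Klopsch [5] for odd $p$, and de las Heras and Thillaisundaram [7] for $p=2$, constructed $2$-generator groups with normal spectrum $[0,1]$ for all five series. This settled (b) and (c). To my knowledge, (a) has remained open. Certain finite normal spectra are computed in [3].

For specially chosen, non-standard filtrations, de las Heras, Klopsch and Thillaisundaram [6, Theorem 1.3] realised every *finite* set $\{0,1\}\subseteq X\subseteq[0,1]$ as a Hausdorff spectrum, for instance of $\mathbb Z_p\oplus\mathbb Z_p$.

### New results

We determine all sets that occur. A non-empty subset of $\mathbb R$ is *analytic* if it is a continuous image of $\mathbb N^{\mathbb N}$. Borel sets are analytic, Borel images of Polish spaces are analytic, and there are analytic subsets of $[0,1]$ that are not Borel [9, §14].

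**Theorem A.** *Let $p$ be a prime and $X\subseteq[0,1]$. The following are equivalent.*

1. *$X$ is analytic and contains $0$ and $1$.*
2. *$X$ is the normal Hausdorff spectrum of some infinite profinite group with respect to some filtration series.*
3. *There is a soluble $2$-generator pro-$p$ group $G_X$ such that*
$$\operatorname{hspec}^{\mathcal S}_{\trianglelefteq}(G_X)=X\qquad\text{for every }\mathcal S\in\{\mathcal P,\mathcal I,\mathcal F,\mathcal L,\mathcal D\}.$$

The case $X=[0,1]$ recovers the existence theorems of [5, 7]. Taking $X=\mathbb Q\cap[0,1]$ answers (a). All finite sets containing $0$ and $1$ occur, as do the Cantor set and some non-Borel sets.

The construction also gives information about finitely generated subgroups.

**Theorem B.** *For every $\xi\in X$, the group $G_X$ has a subgroup with at most $p^6+2$ generators whose Hausdorff dimension is $\xi$ for all five standard series. In particular, $G_{[0,1]}$ has finitely generated Hausdorff spectrum $[0,1]$ for all five series.*

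De las Heras and Thillaisundaram [8, Problem 1.2] asked for a finitely generated pro-$p$ group with uncountable finitely generated spectrum for one or several standard series. Fariña-Asategui, Garaialde Ocaña and Uria-Albizuri [2] obtained the spectrum $[0,1]$ for $p=2$ and the series $\mathcal L$ and $\mathcal D$. Theorem B covers every prime and all five series.

### Method

In §2 we construct a chain of ideals in $\Lambda=\mathbb F_p[[t_1,\dots,t_6]]$ for which the lower densities of the non-zero ideals form the set $X$. In §§3–4 we embed a power of $\Lambda$ in a $2$-generator group. The embedding is distorted so that each standard series induces essentially the chosen chain, while the rest of the group is negligible. In §5 we treat arbitrary normal subgroups.

Three ingredients have well-known precursors. Filtrations that approximate a moving subgroup are used for $\mathbb Z_p\oplus\mathbb Z_p$ in [11, 6]. Factoring the corner of a triangular $3\times3$ matrix group goes back to P. Hall [4]. The reduction to two generators is the wreath product device of B. H. and H. Neumann [12].

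### Necessity

The implication (3)⇒(2) is trivial. Suppose (2) holds for $G$ and $(G_n)$. The set of closed normal subgroups of $G$ is the inverse limit of the finite sets of normal subgroups of the groups $G/G_n$, so it is a compact metrisable space. On this space $\operatorname{hdim}$ is a lower limit of continuous functions, hence a Borel function. Its image is therefore analytic, and it contains $\operatorname{hdim}(1)=0$ and $\operatorname{hdim}(G)=1$. This proves (2)⇒(1).

For the rest of the paper, fix $X$ as in (1) and a continuous surjection $\psi\colon\mathbb N^{\mathbb N}\to X$.

## 2. A chain of ideals encoding X

Let $\Lambda=\mathbb F_p[[t_1,\dots,t_6]]$, with maximal ideal $\mathfrak m$. It is a Noetherian unique factorisation domain, and all its ideals are closed. The *order* $\operatorname{ord}g$ of a power series is the least total degree of a monomial occurring in it, with $\operatorname{ord}0=\infty$. The order of an ideal is the least order of its elements.

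### 2.1 Parameters

List all finite sequences of positive integers as $\sigma_1,\sigma_2,\dots$, in order of non-decreasing sum. Write $\mu\preceq\nu$ if $\sigma_\mu$ is an initial segment of $\sigma_\nu$, possibly equal to it. This implies $\mu\le\nu$. For $\beta\in\mathbb N^{\mathbb N}$, let $B(\beta)$ be the set of $\nu$ such that $\sigma_\nu$ is an initial segment of $\beta$. Put
$$\xi_\nu=\max\{\psi(\sigma_\nu,1,1,1,\dots),\ 1/\nu\}.$$
By continuity of $\psi$,
$$\xi_\nu\to\psi(\beta)\quad\text{as }\nu\to\infty\text{ in }B(\beta).\tag{2.1}$$

Put $T_j=p^{4j^2}$. For $j\ge4$ and $\nu\ge1$ define
$$a_j=\begin{cases}p^{3(j-1)^2}&\text{if $j$ is a power of }4,\\ p^{3j^2}&\text{otherwise,}\end{cases}\qquad \alpha_\nu=a_{4^\nu},\qquad c_\nu=\alpha_\nu+\Big\lfloor\big((\xi_\nu^{-1}-1)\alpha_\nu^6\big)^{1/5}\Big\rfloor .$$
The sequence $(a_j)$ is non-decreasing, and $\alpha_{\nu+1}\ge\alpha_\nu^{16}$. Directly from the definitions,
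$$a_{j+1}^5=o(a_j^6),\qquad T_j^4=o(a_j^6),\qquad j\,a_j^{6/5}=o(T_{j-1}).\tag{2.2}$$
Since $1/\nu\le\xi_\nu\le1$, we also have
$$c_\nu\le\nu\alpha_\nu^{6/5}\le\alpha_{\nu+1},\qquad 0\le c_\nu^5-(\xi_\nu^{-1}-1)\alpha_\nu^6\le5\alpha_\nu c_\nu^4=o(\alpha_\nu^6).\tag{2.3}$$

For $b\in t_2\mathbb F_p[[t_2]]$, the elements $t_1-b,t_2,\dots,t_6$ form a system of coordinates of $\Lambda$. Write $g(b)\in\mathbb F_p[[t_2,\dots,t_6]]$ for the result of substituting $t_1=b$ in $g\in\Lambda$. Thus $g(b)=0$ if and only if $t_1-b$ divides $g$. Define
$$b_\nu=\sum_{\mu\preceq\nu}t_2^{\alpha_\mu},\qquad b_\beta=\sum_{\mu\in B(\beta)}t_2^{\alpha_\mu},\qquad f_\nu=t_1-b_\nu,\qquad f_\beta=t_1-b_\beta .$$
The $f_\beta$ are pairwise non-associate primes. Since $b_\beta\ne0$,
$$f_\beta\text{ divides no non-zero element of }\mathbb F_p[[t_1,t_3,t_5]]\text{ or of }\mathbb F_p[[t_2,t_4,t_6]].\tag{2.4}$$

Finally, set
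$$\mathfrak a_j=(t_1^{a_j},\dots,t_6^{a_j}),\qquad \mathfrak u_\nu=(f_\nu,t_2^{c_\nu},\dots,t_6^{c_\nu}),\qquad J_j=\mathfrak a_j\cap\mathfrak u_\nu\quad(4^\nu\le j<4^{\nu+1}).$$
Then $\dim\Lambda/\mathfrak a_j=a_j^6$ and $\dim\Lambda/\mathfrak u_\nu=c_\nu^5$. If $\nu\in B(\beta)$, then $t_2^{\alpha_{\nu+1}}$ divides $f_\beta-f_\nu$. So (2.3) gives
$$f_\beta\in\mathfrak u_\nu\qquad\text{for all }\nu\in B(\beta).\tag{2.5}$$

**Lemma 2.1.** *The ideals $J_4,J_5,\dots$ form a descending chain, and each can be generated by $11$ elements. Moreover $J_j\subseteq\mathfrak m^{a_j}$ for all $j$, and $\mathfrak m^{T_{j-1}}\subseteq J_j$ for large $j$.*

*Proof.* Let $4^\nu\le j<4^{\nu+1}$. As $a_j$ is a power of $p$, we have $\mathfrak a_j=(f_\nu^{a_j},t_2^{a_j},\dots,t_6^{a_j})$. So $\mathfrak a_j$ and $\mathfrak u_\nu$ are both monomial ideals in the coordinates $f_\nu,t_2,\dots,t_6$. Their intersection is generated by
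$$f_\nu^{a_j},\qquad f_\nu t_i^{a_j},\qquad t_i^{\max(a_j,c_\nu)}\qquad(2\le i\le6).$$

If $j+1<4^{\nu+1}$, then clearly $J_j\supseteq J_{j+1}$. If $j+1=4^{\nu+1}$, then $a_j=a_{j+1}=\alpha_{\nu+1}\ge c_\nu$, so $J_j=\mathfrak a_j=\mathfrak a_{j+1}\supseteq J_{j+1}$.

Lastly, $\mathfrak m^{6\max(a_j,c_\nu)}\subseteq J_j\subseteq\mathfrak m^{a_j}$, and $\max(a_j,c_\nu)\le ja_j^{6/5}=o(T_{j-1})$. ∎

### 2.2 Densities of ideals

**Lemma 2.2.**

1. *If $0\ne g\in\mathbb F_p[[x_1,\dots,x_k]]$ and $c\ge1$, then $(g,x_1^c,\dots,x_k^c)$ has codimension at most $(\operatorname{ord}g)\,c^{k-1}$.*
2. *If $\mathfrak a,\mathfrak u$ are open ideals of $\Lambda$ and $g\in\Lambda$, then*
$$\dim\Lambda/(g,\mathfrak a\cap\mathfrak u)\le\dim\Lambda/(g,\mathfrak a)+\dim\Lambda/(g,\mathfrak u).$$

*Proof.* (1) Order monomials by degree and then lexicographically. Let $x^e=x_1^{e_1}\cdots x_k^{e_k}$ be the least monomial of $g$. The monomials with all exponents below $c$ form a basis modulo $(x_1^c,\dots,x_k^c)$. Each basis monomial divisible by $x^e$ is the least monomial of a monomial multiple of $g$, and these multiples are linearly independent modulo $(x_1^c,\dots,x_k^c)$. At most $\sum_i e_ic^{k-1}$ basis monomials are not divisible by $x^e$.

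(2) On a finite module, the kernel and cokernel of multiplication by $g$ have equal dimension. Compare kernels under the embedding $\Lambda/(\mathfrak a\cap\mathfrak u)\hookrightarrow\Lambda/\mathfrak a\oplus\Lambda/\mathfrak u$. ∎

For a non-zero ideal $\mathfrak b$ of $\Lambda$, put
$$\mathcal B(\mathfrak b)=\{\beta:\mathfrak b\subseteq f_\beta\Lambda\},\qquad \delta(\mathfrak b)=\min\big(\{1\}\cup\{\psi(\beta):\beta\in\mathcal B(\mathfrak b)\}\big).$$
The set $\mathcal B(\mathfrak b)$ is finite by unique factorisation. Hence
$$\delta(\mathfrak b)\in X,\qquad\delta(f_\beta\Lambda)=\psi(\beta).\tag{2.6}$$
Let $N(\mathfrak b)=\bigcup_{\beta\in\mathcal B(\mathfrak b)}B(\beta)$ and $\omega_\nu(\mathfrak b)=\min\{\operatorname{ord}g(b_\nu):g\in\mathfrak b\}$.

**Lemma 2.3.** *For a fixed non-zero ideal $\mathfrak b$, we have $\omega_\nu(\mathfrak b)=O(\alpha_\nu)$ as $\nu\to\infty$ outside $N(\mathfrak b)$.*

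*Proof.* Otherwise $\omega_\nu(\mathfrak b)/\alpha_\nu\to\infty$ along an infinite set $Y$ disjoint from $N(\mathfrak b)$. By compactness we may assume that $b_\nu\to b\in t_2\mathbb F_p[[t_2]]$ along $Y$. Then $g(b)=\lim g(b_\nu)=0$ for every $g\in\mathfrak b$, so $\mathfrak b\subseteq(t_1-b)\Lambda$.

Fix $0\ne g\in\mathfrak b$ and write $g=(t_1-b)^kh$ with $k\ge1$ and $h(b)\ne0$. For large $\nu\in Y$ we have $\operatorname{ord}h(b_\nu)=\operatorname{ord}h(b)$, and hence
$$\omega_\nu(\mathfrak b)\le k\operatorname{ord}(b_\nu-b)+\operatorname{ord}h(b).$$
After discarding finitely many elements of $Y$, we therefore have $\operatorname{ord}(b_\nu-b)>\alpha_\nu$ for all $\nu\in Y$.

Let $\mu<\nu$ lie in $Y$. The series $b_\mu$, $b$ and $b_\nu$ have the same coefficient of $t_2^{\alpha_\mu}$, namely $1$. Thus $\mu\preceq\nu$. So $Y$ is an infinite chain, and $Y\subseteq B(\beta)$ for some $\beta$. Then $b=b_\beta$ and $\beta\in\mathcal B(\mathfrak b)$. This gives $Y\subseteq N(\mathfrak b)$, a contradiction. ∎

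**Proposition 2.4.** *Let $\mathfrak b\neq0$ be an ideal. Put $m_j=\dim(\mathfrak b+J_j)/J_j$ and $r_j=\dim\Lambda/(\mathfrak b+J_j)$. Then $m_j\ge(1-o(1))a_j^6$, and*
$$\liminf_{j\to\infty}\frac{m_j}{m_j+r_{j+1}}\ \ge\ \delta(\mathfrak b)\ \ge\ \liminf_{j\to\infty}\frac{m_j}{m_j+r_j}.$$

The index $j+1$ on the left will let us handle arbitrary subgroups lying between consecutive terms of the chain.

*Proof.* Fix finitely many non-zero generators of $\mathfrak b$. By Lemma 2.2(1),
$$m_j\ge\dim(\mathfrak b+\mathfrak a_j)/\mathfrak a_j\ge a_j^6-O(a_j^5).$$

Given $j$, choose $\nu$ with $4^\nu\le j+1<4^{\nu+1}$. Then $\alpha_\nu\le a_j$. This holds also when $j+1=4^\nu$, because then $a_j=a_{j+1}$. One of the fixed generators $g$ satisfies $\operatorname{ord}g(b_\nu)=\omega_\nu(\mathfrak b)$. Applying Lemma 2.2 to $g$ and $g(b_\nu)$ gives
$$r_{j+1}\le\dim\Lambda/(g,\mathfrak a_{j+1})+\dim\Lambda/(g,\mathfrak u_\nu)\le O(a_{j+1}^5)+\min\{c_\nu^5,\ \omega_\nu(\mathfrak b)c_\nu^4\}.$$

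If $\nu\notin N(\mathfrak b)$, then Lemma 2.3, (2.2) and (2.3) give $r_{j+1}=o(a_j^6)$. So $m_j/(m_j+r_{j+1})=1-o(1)$.

If $\nu\in N(\mathfrak b)$, then (2.2) and (2.3) give $r_{j+1}\le(\xi_\nu^{-1}-1+o(1))a_j^6$. So $m_j/(m_j+r_{j+1})\ge\xi_\nu-o(1)$. Since $\mathcal B(\mathfrak b)$ is finite, the first inequality now follows from (2.1).

The second inequality is trivial if $\mathcal B(\mathfrak b)$ is empty. Otherwise let $\beta\in\mathcal B(\mathfrak b)$, $\nu\in B(\beta)$ and $j=4^\nu$. By (2.5), $\mathfrak b+J_j\subseteq\mathfrak u_\nu$. Hence
$$m_j\le\dim\mathfrak u_\nu/(\mathfrak a_j\cap\mathfrak u_\nu)\le\alpha_\nu^6,\qquad r_j\ge c_\nu^5\ge(\xi_\nu^{-1}-1)\alpha_\nu^6 .$$
Thus $m_j/(m_j+r_j)\le\xi_\nu$, and $\xi_\nu\to\psi(\beta)$ along $B(\beta)$. ∎

## 3. A two-generator group

The group $\Gamma$ built in this section does not depend on $X$. Every $G_X$ will be a quotient of it.

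### 3.1 Triangular matrices

Let $\Omega=\Lambda[[u]]$, with maximal ideal $\mathfrak n$, and consider the subrings
$$R_1=\mathbb F_p[[t_1,t_3,t_5,u]],\qquad R_2=\mathbb F_p[[t_2,t_4,t_6,u]].$$
In $\Omega^\times$ let
$$A_1=\langle1+t_1,1+t_3,1+t_5\rangle,\qquad A_2=\langle1+u\rangle,\qquad A_3=\langle1+t_2,1+t_4,1+t_6\rangle.$$
Let $E$ be the pro-$p$ group of all matrices
$$\begin{pmatrix}d_1&v&z\\0&d_2&w\\0&0&d_3\end{pmatrix},\qquad d_i\in A_i,\quad v\in R_1,\quad w\in R_2,\quad z\in\Omega.$$
Then $E=U\rtimes A$, where $A$ is the diagonal subgroup and $U$ is the unitriangular subgroup. Write elements of $U$ as $(v,w,z)$, and identify $\Omega$ with $\{(0,0,z)\}$. For $d=\operatorname{diag}(d_1,d_2,d_3)$,
$$(v,w,z)^d=(d_1^{-1}d_2v,\ d_2^{-1}d_3w,\ d_1^{-1}d_3z),\qquad [(v,w,z),(v',w',z')]=(0,0,vw'-v'w).\tag{3.1}$$

We record three consequences.

**(E1)** A closed subgroup of $\Omega$ is normal in $E$ if and only if it is a $\Lambda$-submodule. This holds because $A_1A_3$ spans a dense subspace of $\Lambda$.

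**(E2)** The group $E$ has nine generators $g_1,\dots,g_9$: the seven diagonal matrices given by the displayed generators of the $A_i$, and the elements $(1,0,0)$ and $(0,1,0)$ of order $p$. Indeed, the $A$-conjugates of the last two generate all $(v,0,0)$ and $(0,w,0)$, and commutators of these generate $\Omega$. We number the generators so that $g_1=\operatorname{diag}(1,1,1+t_2)$ and $g_2=\operatorname{diag}(1,1,1+t_4)$.

**(E3)** For each of the four variables $x$ of $R_1$ there is $d\in A$ with $d_1^{-1}d_2=1+x$. For this $d$,
$$[(v,0,0),d^{p^k}]=(x^{p^k}v,0,0)\qquad(k\ge0).$$
The analogous statement holds for $R_2$. In particular $E'=[E,E]$ contains every $(v,w,z)$ with $v,w\in\mathfrak n$. Also $E'\le U$.

### 3.2 Passing to two generators

Fix a power $q\ge2^{10}$ of $p$. Regard $E^q$ as the group of functions $\mathbb Z/q\to E$, and let $s$ be the cyclic shift in $E\wr C_q=E^q\rtimes\langle s\rangle$. From now on, a superscript $q$ on a group or an ideal always denotes a direct power. For $g\in E$, let $g^{(0)}$ be the function with value $g$ at $0$ and value $1$ elsewhere.

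Define $y\in E^q$ by $y(2^l)=g_l$ for $1\le l\le9$, and $y(i)=1$ otherwise. Put
$$\Gamma=\langle s,y\rangle,\qquad\Gamma_0=\Gamma\cap E^q.$$
Then $\Gamma$ is a soluble $2$-generator pro-$p$ group. The subgroup $\Gamma_0$ has index $q$ and is generated by the $q$ shifts of $y$.

Let $y_l$ be the shift given by $y_l(i)=y(i+2^l)$. Since $y_l(0)=g_l$, evaluation at $0$ maps $\Gamma_0$ onto $E$. The differences $2^k-2^l$, for $k\ne l$ in $\{1,\dots,9\}$, are distinct and non-zero modulo $q$. Hence
$$\text{for }l\ne l',\text{ the supports of $y_l$ and $y_{l'}$ meet only in }0.\tag{3.2}$$
It follows that $[y_l,y_{l'}]=[g_l,g_{l'}]^{(0)}$. Conjugating by $\Gamma_0$ and by $s$, we obtain $(E')^q\le\Gamma$. In particular, $\Omega^q\trianglelefteq\Gamma$.

For $N\trianglelefteq\Gamma$ put $N_*=\{g\in E':g^{(0)}\in N\}$. Then
$$N_*\trianglelefteq E,\qquad (N_*)^q\le N,\qquad [g,\eta(0)]\in N_*\quad\text{for all }g\in E',\ \eta\in N\cap\Gamma_0.\tag{3.3}$$

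### 3.3 The standard series of Γ

Let $\mathcal S$ be a standard series, with $n$th term $S_n(\Gamma)$. Define its *scale* by
$$\tau_n=n\quad\text{for }\mathcal L,\mathcal D,\qquad\qquad\tau_n=p^n\quad\text{for }\mathcal P,\mathcal I,\mathcal F.$$
We use the elementary inclusions
$$\Gamma^{p^n}\le I_n\le\Phi_n\cap D_{p^n},\qquad\gamma_n(\Gamma)\,\Gamma^{p^n}\le P_n\le D_n.$$

**Proposition 3.1.** *There is a constant $C\ge1$ such that, for each standard series and all large $n$,*
$$(\mathfrak n^{8\tau_n})^q\le S_n(\Gamma)\cap\Omega^q\le(\mathfrak n^{\lfloor\tau_n/C\rfloor})^q.$$
*Moreover, $\log|\Gamma:S_n(\Gamma)\Omega^q|=O(\tau_n^4)$.*

*Proof.* Write $N=S_n(\Gamma)$ and $\tau=\tau_n$.

*The lower inclusion.* We claim that $(v,0,0)\in N_*$ for every monomial $v\in R_1$ of degree at least $4\tau$.

For $\mathcal L$ and $\mathcal D$, write $v=x_1\cdots x_{n-1}v'$, where the $x_i$ are variables and $v'\in\mathfrak n$. By (E3), we obtain $(v,0,0)^{(0)}$ from $(v',0,0)^{(0)}\in\Gamma$ by taking $n-1$ successive commutators with elements of $\Gamma_0$. So it lies in $\gamma_n(\Gamma)\le N$.

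For the other three series, write $v=x^{p^n}v'$, where $x$ is a variable and $v'\in\mathfrak n$. This is possible because $R_1$ has four variables. The claim then follows from (E3), (3.3) and $\Gamma^{p^n}\le N$.

In the same way, $(0,w,0)\in N_*$ for every monomial $w\in R_2$ of degree at least $4\tau$. A monomial of $\Omega$ of degree at least $8\tau$ is a product $vw$ of monomials $v\in R_1$ and $w\in R_2$, one of which has degree at least $4\tau$. Since $N_*\trianglelefteq E$, (3.1) gives $\mathfrak n^{8\tau}\le N_*$. Now apply (3.3).

*The index.* By the above, $\log|E':N_*\Omega|\le\log|U:N_*\Omega|\le2(4\tau)^4$. The group $\Gamma_0/(E')^q$ is abelian with $q$ generators, and $\Gamma^{p^n}\le N$. Hence
$$\log|\Gamma:N\Omega^q|\le\log q+qn+2q(4\tau)^4=O(\tau^4).$$

*The upper inclusion for $\mathcal P,\mathcal I,\mathcal L,\mathcal D$.* View $\Gamma$ as a group of block monomial matrices in $\mathrm{GL}_{3q}(\Omega)$. Its reduction modulo $\mathfrak n$ is a $p$-subgroup of $\mathrm{GL}_{3q}(\mathbb F_p)$, so it is conjugate to a unitriangular group. Therefore any product of $3q$ matrices of the form $g-1$, with $g\in\Gamma$, vanishes modulo $\mathfrak n$.

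For $g\in D_k(\Gamma)$, the element $g-1$ lies in the closed $k$th power of the augmentation ideal over $\mathbb F_p$; this follows by induction from the definition of $D_k$. Thus $g\equiv1\pmod{\mathfrak n^{\lfloor k/(3q)\rfloor}}$. For these four series $N\le D_\tau(\Gamma)$, and the inclusion follows.

*The upper inclusion for $\mathcal F$.* For $r\ge1$, let $F(r)$ be the open subgroup of $E$ defined by
$$d_i-1\in\mathfrak n^{p^2r},\qquad v,w\in\mathfrak n^{pr},\qquad z\in\mathfrak n^r.$$
Let $g=1+M$ and $h=1+M'$ lie in $F(r)$. The $(1,2)$ and $(2,3)$ entries of $MM'$ lie in $\mathfrak n^{p^2r}$, and its $(1,3)$ entry lies in $\mathfrak n^{pr}$. The same then holds for $M^p$, whose diagonal entries lie in $\mathfrak n^{p^3r}$. Also $MM'-M'M$ has zero diagonal. From
$$g^p=1+M^p,\qquad[g,h]=1+g^{-1}h^{-1}(MM'-M'M)$$
we conclude that $\Phi_1(F(r))\le F(pr)$.

Since $\Gamma\cap F(1)^q$ is open in $\Gamma$, there is $k$ with $\Phi_k(\Gamma)\le F(1)^q$. Then $\Phi_n(\Gamma)\le F(p^{n-k})^q$ for all $n\ge k$. So $C=\max\{3q,p^k\}$ works for all five series. ∎

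## 4. The group $G_X$

Define $\varphi_0,\varphi_1,\ldots\in\Lambda$ as follows. Put $\varphi_0=1$. For each $j\ge4$, let $\varphi_{T_j},\dots,\varphi_{T_j+10}$ be generators of $J_j$, as provided by Lemma 2.1. Put $\varphi_k=0$ for all other $k$. Then $\varphi_k\to0$, so
$$\varphi\colon\Omega\to\Lambda,\qquad\sum_k\lambda_ku^k\mapsto\sum_k\lambda_k\varphi_k$$
is a continuous surjective homomorphism of $\Lambda$-modules. As the $J_j$ descend,
$$\varphi(u^k\Omega)=J_j\qquad\text{for }T_{j-1}+11\le k\le T_j,\quad j\ge4.\tag{4.1}$$

By (E1), $(\ker\varphi)^q\trianglelefteq\Gamma$. Define
$$G=G_X=\Gamma/(\ker\varphi)^q,\qquad Z=\Omega^q/(\ker\varphi)^q,$$
and identify $Z$ with $\Lambda^q$ via $\varphi$. For each ideal $\mathfrak b$ of $\Lambda$, the subgroup $\mathfrak b^q\le Z$ is normal in $G$.

Fix any standard series $\mathcal S$. Write $G_n=S_n(G)$ and $\operatorname{hdim}=\operatorname{hdim}^{\mathcal S}_G$. For large $n$, define $j(n)$ by
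$$4C\,T_{j(n)-1}\le\tau_n<4C\,T_{j(n)}.$$

**Lemma 4.1.** *For large $n$ and $j=j(n)$,*
$$(J_{j+1})^q\le G_n\cap Z\le (J_j)^q,\qquad\log|G:ZG_n|=o(a_j^6).$$
*For every large $j$ there is $n$ with $j(n)=j$ and $G_n\cap Z=(J_j)^q$.*

*Proof.* The group $G_n$ is the image of $S_n(\Gamma)$. Since $(\ker\varphi)^q\le\Omega^q$, the group $G_n\cap Z$ is the image of $S_n(\Gamma)\cap\Omega^q$. We apply Proposition 3.1.

We have $\lfloor\tau_n/C\rfloor\ge4T_{j-1}$ and
$$\mathfrak n^{4T_{j-1}}\subseteq u^{2T_{j-1}}\Omega+\mathfrak m^{2T_{j-1}}\Omega.$$
By (4.1) and Lemma 2.1, $\varphi$ maps the right-hand side into $J_j$. Thus $G_n\cap Z\le(J_j)^q$.

If $8\tau_n\le T_i$ with $i\ge4$, then $\varphi(\mathfrak n^{8\tau_n})\supseteq\varphi(u^{T_i}\Omega)=J_i$, so $(J_i)^q\le G_n\cap Z$. As $T_{j+1}/T_j\to\infty$, this applies with $i=j+1$ for all large $n$.

Given a large $j$, take the least $n$ with $\tau_n\ge4CT_{j-1}$. Then $8\tau_n\le32pCT_{j-1}\le T_j$. So $j(n)=j$, and the previous paragraph applies with $i=j$. This gives $G_n\cap Z=(J_j)^q$.

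Finally, $\log|G:ZG_n|=O(\tau_n^4)=O(T_j^4)=o(a_j^6)$ by (2.2). ∎

**Proposition 4.2.** *For every non-zero ideal $\mathfrak b$ of $\Lambda$, we have $\operatorname{hdim}(\mathfrak b^q)=\delta(\mathfrak b)$.*

*Proof.* Put $e_n=\log|\mathfrak b^qG_n:G_n|$ and $e_n'=\log|G:\mathfrak b^qG_n|$. The dimension in question is $\liminf e_n/(e_n+e_n')$. Let $m_j$ and $r_j$ be as in Proposition 2.4, and let $j=j(n)$. Lemma 4.1 gives $e_n\ge qm_j$ and
$$e_n'=\log|G:ZG_n|+\log|Z:\mathfrak b^q(G_n\cap Z)|\le o(a_j^6)+qr_{j+1}.$$
Since $m_j\ge(1-o(1))a_j^6$, it follows that
$$\frac{e_n}{e_n+e_n'}\ge(1-o(1))\frac{m_j}{m_j+r_{j+1}}.$$
By Proposition 2.4, $\operatorname{hdim}(\mathfrak b^q)\ge\delta(\mathfrak b)$.

For each large $j$, choose $n$ as in the last assertion of Lemma 4.1. Then $e_n=qm_j$ and $e_n'\ge qr_j$, so $e_n/(e_n+e_n')\le m_j/(m_j+r_j)$. Proposition 2.4 now gives $\operatorname{hdim}(\mathfrak b^q)\le\delta(\mathfrak b)$. ∎

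## 5. Normal subgroups and proofs of the theorems

**Lemma 5.1.** *Let $1\ne K\trianglelefteq G$ with $K\le Z$, and let $\mathfrak b$ be the projection of $K$ to coordinate $0$. Then $\mathfrak b$ is a non-zero ideal of $\Lambda$, and $\operatorname{hdim}(K)=\delta(\mathfrak b)$.*

*Proof.* Since $\Gamma_0$ projects onto $E$, (3.1) shows that $\mathfrak b$ is an ideal. Invariance under $s$ gives $K\le\mathfrak b^q$, so $\mathfrak b\ne0$.

By (3.2), for each $i\neq0$ in $\mathbb Z/q$ there is $l\in\{1,2\}$ with $y_l(i)=1$. The map $z\mapsto[z,y_l]$ on $Z$ preserves $K$ and acts coordinatewise. It kills coordinate $i$ and multiplies coordinate $0$ by $t_2$ or $t_4$.

The composite of these $q-1$ maps kills all coordinates except $0$. It multiplies coordinate $0$ by a monomial $h$ in $t_2$ and $t_4$. Hence
$$(h\mathfrak b)^q\le K\le\mathfrak b^q.$$
By (2.4), none of the primes $f_\beta$ divides $h$. So $\mathcal B(h\mathfrak b)=\mathcal B(\mathfrak b)$ and $\delta(h\mathfrak b)=\delta(\mathfrak b)$. Now apply Proposition 4.2. ∎

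**Lemma 5.2.** *If $0\ne g\in R_1\cup R_2$, then the ideal $\varphi(g\Omega)$ is contained in no $f_\beta\Lambda$. In particular, it is non-zero and $\delta(\varphi(g\Omega))=1$.*

*Proof.* Suppose $\varphi(g\Omega)\subseteq f_\beta\Lambda$. Use bars for images in $\Lambda/f_\beta\Lambda\cong\mathbb F_p[[t_2,\dots,t_6]]$. Write $g\equiv\lambda u^e\pmod{u^{e+1}\Omega}$ with $0\ne\lambda\in\Lambda$. By (2.4), $\bar\lambda\ne0$.

For $k\ge e$ we have $\lambda u^k\Omega\subseteq g\Omega+u^{k+1}\Omega$, and hence
$$\bar\lambda\;\overline{\varphi(u^k\Omega)}\subseteq\overline{\varphi(u^{k+1}\Omega)}.$$
Apply this for $k=T_j,\dots,T_j+10$. By (4.1), $\bar\lambda^{11}\bar J_j\subseteq\bar J_{j+1}$ for all large $j$. The ideals $\bar J_j$ are open, hence non-zero, so it follows that $\operatorname{ord}\bar J_j=O(j)$. But $J_j\subseteq\mathfrak m^{a_j}$ gives $\operatorname{ord}\bar J_j\ge a_j\ge p^{3(j-1)^2}$, a contradiction. ∎

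**Lemma 5.3.** *If $K\trianglelefteq G$ and $K\not\le Z$, then $\operatorname{hdim}(K)=1$.*

*Proof.* Let $N$ be the preimage of $K$ in $\Gamma$, so that $N\not\le\Omega^q$.

We first find $\eta\in N\cap\Gamma_0$ with $\eta(0)\notin\Omega$. If $N\le\Gamma_0$, take a suitable shift of an element of $N\setminus\Omega^q$. Otherwise choose $\theta\in N\setminus\Gamma_0$ and $g\in E'\setminus\Omega$. Then $\eta=[g^{(0)},\theta]$ lies in $N\cap\Gamma_0$ and has $\eta(0)=g^{-1}$.

Next we arrange that $\eta(0)\in U\setminus\Omega$. Suppose $\eta(0)\notin U$. Since the $A_i$ intersect pairwise trivially, the diagonal entries of $\eta(0)$ satisfy $d_1\ne d_2$ or $d_2\ne d_3$. Replace $\eta$ by its commutator with $(u,0,0)^{(0)}$ in the first case, and with $(0,u,0)^{(0)}$ in the second. By (3.1), the new $\eta(0)$ lies in $U\setminus\Omega$.

So $\eta(0)=(v,w,z)$ with $(v,w)\neq(0,0)$. Take commutators with $(0,u^k,0)$ and $(u^k,0,0)$, which lie in $E'$ for $k\ge1$. By (3.1) and (3.3), $N_*\cap\Omega$ contains $vu^k$ and $wu^k$ for all $k\ge1$. By (E1) it contains $uv\Omega$ and $uw\Omega$.

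Hence $K\ge\varphi(g\Omega)^q$ for some non-zero $g\in R_1\cup R_2$. By Lemma 5.2 and Proposition 4.2, this subgroup has dimension $1$. ∎

**Proof of Theorem A.** It remains to prove (1)⇒(3). The group $G_X$ is a soluble $2$-generator pro-$p$ group, and its construction does not depend on the standard series $\mathcal S$.

The trivial subgroup has dimension $0\in X$. By Lemmas 5.1 and 5.3 and by (2.6), every other normal subgroup also has dimension in $X$.

Conversely, each element of $X$ has the form $\psi(\beta)$. By Proposition 4.2 and (2.6), it is the dimension of the normal subgroup $(f_\beta\Lambda)^q$. Hence $\operatorname{hspec}^{\mathcal S}_{\trianglelefteq}(G_X)=X$. ∎

**Proof of Theorem B.** Write $\xi=\psi(\beta)$. Let $V$ be the image of $\langle s,y^p\rangle$ in $G$, and put $H=(f_\beta\Lambda)^q\,V$.

The two non-diagonal generators of $E$ have order $p$, so $y^p\in A^q$. Hence $V$ has an abelian subgroup of index at most $q$ with $q$ generators. Since $G^{p^n}\le G_n$, we get $\log|VG_n:G_n|=O(n)$. On the other hand, Lemma 4.1 gives $\log|G:G_n|\ge a_{j(n)}^6$, and $n\le\tau_n=o(a_{j(n)}^6)$ by (2.2). Therefore
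$$\operatorname{hdim}(H)=\operatorname{hdim}\big((f_\beta\Lambda)^q\big)=\xi$$
for each standard series.

The group $V$ contains the images of all $y_l^{\,p}$. For each $i\in\{1,\dots,6\}$, one of these acts on coordinate $0$ of $Z$ as multiplication by $(1+t_i^p)^{\pm1}$. So every closed subgroup of that coordinate which is invariant under all $y_l^{\,p}$ is a module over $\mathbb F_p[[t_1^p,\dots,t_6^p]]$. Over this ring, $f_\beta\Lambda$ is free of rank $p^6$. A basis, placed in coordinate $0$, together with the images of $s$ and $y^p$, generates $H$. ∎
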